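\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Short Proofs for the Distance, Diameter, and Dirichlet Problems on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Despr\'e, Gezalyan, and Pouget recently showed how to compute distances on a closed hyperbolic surface of genus $g$ in $O(g^2)$ time, recenter a Dirichlet domain in $O(g^2\log g)$ time, approximate the diameter within $\eps$ in $O(g^3\log g/\eps^2)$ time, and compute the diameter exactly. We give short, self-contained proofs of all four results. The first three follow from one search in the universal cover, pruned by a majority vote among the three vertices of a triangle. The fourth reduces to systems of six quadratic equations. This reduction also shows that the hyperbolic cosine of the diameter has degree at most $12$ over the field of the input, in every genus.
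\end{abstract}

\section{Introduction}

Every closed surface of genus at least two carries hyperbolic metrics, and such a metric can be described by a convex polygon with its sides glued in pairs. This description does not make distances easy to read off. Two points are joined by one geodesic in each homotopy class, and an algorithm has to find the shortest while looking at very few classes.

Several tools are now available. A Dirichlet domain can be computed from any fundamental polygon~\cite{DKPT}, and a shortest path crosses its boundary only $O(g)$ times~\cite{DKT}. There are also algorithms for nets~\cite{DDLPT} and for the thick--thin decomposition~\cite{KW}. The work closest to ours is that of Despr\'e, Gezalyan, and Pouget~\cite{DGP}. The four theorems below are theirs, apart from the degree bound and the slightly better operation count in Theorem~\ref{thm:exact}. Our contribution is in the proofs, which use none of their lemmas.

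The principal result concerns the distance between two points.

\begin{theorem}\label{thm:distance}
Given a Dirichlet domain $D$ of a hyperbolic surface $S$ of genus $g$, and two points $\alpha,\omega\in D$, one can compute their distance on $S$ in $O(g^2)$ time.
\end{theorem}

The proof in~\cite{DGP} adapts the algorithm of Chen and Han~\cite{CH}. Images of the source are moved through the side pairings and compete for the angles of a triangulation. We keep the sequence tree of Chen and Han, but fix the source and aim only to cover its Dirichlet domain $D_\alpha$ by $O(g^2)$ triangles. The pruning then needs a single observation. Of two copies of a triangle, one is at least as far from $\alpha$ as the other at two of the three vertices, and the edge joining those two vertices misses the interior of $D_\alpha$.

The same cover answers queries and recenters the domain.

\begin{theorem}\label{thm:query}
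Given $D$ and $\alpha\in D$, one can compute in $O(g^2\log g)$ time the Dirichlet domain $D_\alpha$ and a data structure that returns the distance on $S$ from $\alpha$ to any point of $D$ in $O(\log g)$ time.
\end{theorem}

For this, \cite{DGP} adapts a second propagation algorithm, that of Mitchell, Mount, and Papadimitriou~\cite{MMP}, with a priority queue, ordered lists of windows on the edges, and a Voronoi diagram in each triangle. We replace all of these by one intersection of half-spaces.

The third result approximates the diameter. The range of $\eps$ is the one used in~\cite{DGP}.

\begin{theorem}\label{thm:approx}
Let $0<\eps<2\arcsinh 1$. Given $D$ and the Delaunay triangulation of a pseudo $\eps/2$-net of $S$, one can compute in $O(g^3\log g/\eps^2)$ time a number $\Lambda$ with $\diam(S)-\eps\le\Lambda\le\diam(S)$.
\end{theorem}

Here we follow the plan of~\cite{DGP}, which handles the thin cylinders by three lemmas stated without proof. We use one two-sided estimate instead, and prove it.

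The last result concerns the exact diameter.

\begin{theorem}\label{thm:exact}
Let $S=\HH/\Gamma$ be given by finitely many generators of $\Gamma$, and let $\KK$ be the field generated by the real and imaginary parts of their coefficients. Then $\cosh\diam(S)$ is algebraic of degree at most $12$ over $\KK$. It can be computed by solving $N^5$ polynomial systems of bounded size, where $N\le\cosh(5\diam(S))/(2g-2)$. Once a Dirichlet domain has been found, the computation takes $O(N^6)$ operations.
\end{theorem}

The proof in~\cite{DGP} builds an arrangement of curves of degree eight and solves semi-algebraic optimization problems in each cell, in $O(N^6(\log N+g^2))$ operations. We need neither the arrangement nor the optimization, because a farthest pair of points is pinned down by five shortest paths. Horja~\cite{Horja} proved that five paths exist, and we give a short version of his convexity argument that also yields the nondegeneracy we need. Computing a diameter from five equal paths is an idea of O'Rourke and Schevon~\cite{OS} for polytopes, used by Bae, Korman, and Okamoto~\cite{BKO} for polygonal domains.

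Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:distance} to~\ref{sec:exact} prove the four theorems in order. No general position is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic Surfaces}

We use the hyperboloid model. With $\ip xy=x_0y_0-x_1y_1-x_2y_2$,
\[
\HH=\{x\in\mathbb{R}^3:\ip xx=1,\ x_0>0\},\qquad \cosh d(x,y)=\ip xy .
\]
Geodesics are straight in the \emph{Klein coordinates} $\xi=(x_1/x_0,x_2/x_0)$. An isometry $z\mapsto(uz+v)/(\bar vz+\bar u)$ of the Poincar\'e disk acts on the hyperboloid by a $3\times3$ matrix whose entries are rational functions, over $\mathbb{Q}$, of the real and imaginary parts of $u$ and $v$.

A \emph{hyperbolic surface} is a closed orientable surface $S=\HH/\Gamma$, where $\Gamma$ is a discrete group of isometries acting freely. Its area is $4\pi(g-1)$. We name points of $S$ by their lifts, so that $d_S(x,y)=\min_{\gamma\in\Gamma}d(x,\gamma y)$, and we write $\delta=\diam(S)$. A \emph{diameter pair} is a pair with $d_S(x,y)=\delta$. Running times refer to the real RAM with the elementary functions needed to evaluate $d$.

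Both results on the diameter use the following standard fact.

\begin{lemma}[Three nearest points]\label{lem:three}
Let $X\subset\HH$ be closed and discrete. A local maximum of $d(\cdot,X)$ has at least three nearest points in $X$.
\end{lemma}

\begin{proof}
If there is one nearest point, move away from it. If there are two, move along their bisector away from their midpoint. Either motion increases $d(\cdot,X)$.
\end{proof}

\subsection{The discrete geodesic problem}

On a polyhedron with $n$ faces, shortest paths from a source can be found in $O(n^2\log n)$ time by a continuous version of Dijkstra's algorithm~\cite{MMP}. Chen and Han~\cite{CH} obtain $O(n^2)$ by growing a tree of edge sequences level by level and allowing one branching for each angle of the triangulation. The tree in Section~\ref{sec:distance}, and the idea of bounding its width by counting branchings, are theirs. Running the search on the fan of a Dirichlet domain, to depth $O(g)$, is due to~\cite{DGP}. Our pruning rule is different and allows one branching for each triangle. Other rules that compare distances at the vertices of a triangle have been used to speed up practical algorithms on meshes~\cite{XW}.

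\subsection{Dirichlet domains}

The \emph{Dirichlet domain} of $p\in\HH$ is
\[
D_p=\{x: d(p,x)\le d(p,\gamma x)\text{ for all }\gamma\in\Gamma\}=\{x:d(p,x)=d_S(p,x)\}.
\]
It is a compact convex polygon with at most $12g-6$ sides, which are paired by elements of $\Gamma$, and its translates tile $\HH$ side to side~\cite{Beardon,DKPT}. The input is a domain $D=D_c$ with $k$ sides, together with its center $c$ and its side pairings.

The $k$ \emph{fan edges} from $c$ to the vertices of $D$ cut $D$ into $k$ triangles. Their translates triangulate $\HH$. Two triangles have the same \emph{type} if one is a translate of the other, so there are $k$ types. We store a triangle as its type and the element $\gamma$ for which it lies in $\gamma D$. Its three neighbors can then be found in $O(1)$ time.

\section{Distance between two points}\label{sec:distance}

Fix $\alpha\in D$. The interior of $D_\alpha$ is the convex set
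\[
U=\{x: d(\alpha,x)<d(\alpha,\gamma x)\text{ for all }\gamma\ne1\}.
\]
A ray from $\alpha$ is \emph{generic} if it contains no vertex of the triangulation, except possibly $\alpha$. All but countably many rays are generic.

\subsection{Supporting lemmas}

The first lemma is a form of the classical fact that two shortest paths cross at most once; compare~\cite{DKT,DGP}.

\begin{lemma}[Depth]\label{lem:depth}
If $x\in U$ lies on a generic ray, then the segment $(\alpha,x]$ crosses at most $2k+1$ edges.
\end{lemma}

\begin{proof}
Suppose that it crosses a translate $\sigma$ of a fan edge at $p$, and later crosses $\gamma\sigma$ at $\gamma q$, where $q\in\sigma$ and $\gamma\ne1$. A fan edge joins $c$ to a point of $D_c$, so it projects to a shortest path. Hence $d(p,q)\le d(p,\gamma q)$, and
\[
d(\alpha,q)\le d(\alpha,p)+d(p,\gamma q)=d(\alpha,\gamma q).
\]
This contradicts $\gamma q\in U$. So at most $k$ of the crossed edges are translates of fan edges. No two of the others are consecutive, since each triangle has only one edge of the other kind.
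\end{proof}

\begin{lemma}[Majority vote]\label{lem:vote}
Given two distinct triangles of the same type, one can find in $O(1)$ time an edge of one of them that misses $U$.
\end{lemma}

\begin{proof}
Call the triangles $T$ and $\gamma T$, and compare $d(\alpha,v)$ with $d(\alpha,\gamma v)$ at the three vertices $v$ of $T$. After exchanging the triangles if necessary, two vertices satisfy $d(\alpha,v)\ge d(\alpha,\gamma v)=d(\gamma^{-1}\alpha,v)$. This inequality defines a half-plane that misses $U$, and the half-plane contains the edge joining the two vertices.
\end{proof}

\subsection{The Covering Algorithm}

After leaving $\alpha$, a generic ray crosses a sequence of edges. The finite prefixes of these sequences form the \emph{sequence tree}. Its root is the empty sequence. The children of the root are the edges that avoid $\alpha$ and belong to a triangle containing $\alpha$. There are at most $3k$ of them, even when $\alpha$ is a vertex, and we find them in $O(k)$ time by locating $\alpha$ in the fan and turning around it.

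A node $(e_1,\dots,e_j)$ with $j\ge1$ stores its last edge $e_j$, its \emph{triangle}, which is the one entered through $e_j$, and its \emph{window}, which is the open interval of directions whose rays cross the interiors of $e_1,\dots,e_j$. If the direction of the vertex opposite $e_j$ lies in the window, then the node has two children, and we call it a \emph{fork}. Otherwise it has one child. In both cases the children are computed in $O(1)$ time.

\begin{lemma}[Forks]\label{lem:forks}
Distinct forks have distinct triangles.
\end{lemma}

\begin{proof}
Rays from $\alpha$ cross a given edge in only one direction. They leave the triangle of a fork through two edges, so the triangle determines the entry edge and the opposite vertex. Two forks with the same triangle therefore have overlapping windows, and share a generic ray. This ray enters the triangle only once, so the forks are equal.
\end{proof}

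The algorithm grows a finite part of the sequence tree. A fork is \emph{active} while both of its children are present.

\begin{algo}[Covering $D_\alpha$]\label{alg:cover}
Start with the root and its children. For $j=1,\dots,2k$:
\begin{enumerate}
\item \textbf{Grow.} Add the children of all present nodes of depth $j$.
\item \textbf{Prune.} While two active forks have triangles of the same type, apply Lemma~\ref{lem:vote} to these triangles. The edge it returns is the last edge of one of the two forks or of one of their children. Delete that node and its descendants.
\end{enumerate}
Return the triangles containing $\alpha$ and the triangles of the remaining nodes.
\end{algo}

Lemma~\ref{lem:forks} guarantees that the two triangles in the pruning step are distinct.

\subsection{Correctness and Complexity}

\begin{proposition}\label{prop:cover}
Algorithm~\ref{alg:cover} runs in $O(g^2)$ time, and the triangles it returns cover $D_\alpha$.
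\end{proposition}

\begin{proof}
At the start of a round there is at most one active fork of each type, so the tree has at most $3k+k$ leaves. Each round therefore creates at most $8k$ nodes, for a total of $O(k^2)$. We keep the active forks in $k$ lists, one for each type, and charge each pruning step to the nodes it deletes. The total time is $O(k^2)=O(g^2)$.

Let $x\in U$ lie on a generic ray, and let $e_1,\dots,e_j$ be the edges crossed by $(\alpha,x]$. They all meet $U$, whereas every deleted sequence contains an edge that misses $U$. So no prefix of $(e_1,\dots,e_j)$ is ever deleted. Since $j\le2k+1$ by Lemma~\ref{lem:depth}, this node is created and remains. Its triangle contains $x$, unless $j=0$, in which case $x$ lies in a triangle containing $\alpha$. Such points $x$ are dense in $D_\alpha$, and a finite union of triangles is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
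Let $A$ list the $O(g^2)$ elements $\gamma$ stored with the returned triangles. The tiles $\gamma D$ with $\gamma\in A$ cover $D_\alpha$. We claim that
\begin{equation}\label{eq:min}
d_S(\alpha,x)=\min_{\gamma\in A}d(\alpha,\gamma x)\qquad\text{for all }x\in D.
\end{equation}
Indeed, some translate $\gamma x$ lies in $D_\alpha$ and so realizes $d_S(\alpha,x)$. If $x$ is interior to $D$, then $\gamma D$ is the only tile containing $\gamma x$, whence $\gamma\in A$. By continuity, \eqref{eq:min} holds on all of $D$. Evaluating it at $\omega$ takes $O(g^2)$ time.
\end{proof}

\section{Multiple Distance Queries}\label{sec:query}

We use two standard algorithms. The intersection of $n$ half-spaces in $\mathbb{R}^3$ has size $O(n)$ and can be computed in $O(n\log n)$ time~\cite{PM}. A polygonal subdivision of size $n$ in the plane can be preprocessed in $O(n\log n)$ time for point location in $O(\log n)$ time~\cite{Kirk}.

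\subsection{Query Data Structure}

In Klein coordinates, $\cosh d(\alpha,\gamma x)=x_0\,\lambda_\gamma(\xi)$, where $\lambda_\gamma(\xi)=\ip{\alpha}{\gamma(1,\xi)}$ is an affine function. Compute the polytope
\[
\{(\xi,z):\ \xi\in D,\ \ 0\le z\le\lambda_\gamma(\xi)\text{ for all }\gamma\in A\},
\]
which is an intersection of $O(g^2)$ half-spaces. By~\eqref{eq:min}, its upper facets project to a subdivision of $D$ into polygons
\[
V_\gamma=\{x\in D: d(\alpha,\gamma x)=d_S(\alpha,x)\}=D\cap\gamma^{-1}D_\alpha .
\]
To answer a query $x$, locate a polygon $V_\gamma$ containing it. The segment $[\alpha,\gamma x]$ projects to a shortest path, and we return its length. Preprocessing takes $O(g^2\log g)$ time and a query takes $O(\log g)$.

\subsection{Recentering}

As in~\cite{DGP}, we recover $D_\alpha$ by unfolding. The polygons $\gamma V_\gamma=\gamma D\cap D_\alpha$ subdivide $D_\alpha$, so $D_\alpha$ is the convex hull of their $O(g^2)$ vertices. Point location in this second subdivision lets us \emph{fold} any $x\in D_\alpha$, that is, find $\gamma$ with $\gamma^{-1}x\in D$.

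Folding also gives the side pairings of $D_\alpha$. Two sides are paired exactly when their midpoints are equivalent under $\Gamma$, so we fold the $O(g)$ midpoints and match equal results. A result on $\partial D$ is first moved, in $O(g)$ time, to a preferred side of its pair or a preferred vertex of its class. All of this takes $O(g^2\log g)$ time, which proves Theorem~\ref{thm:query}.\qed

\medskip
Since disks are convex, the \emph{farthest distance} $F(\alpha)=\max_x d_S(\alpha,x)$ is the largest distance from $\alpha$ to a vertex of $D_\alpha$. It is thus computed within the same time.

\section{Approximating the Diameter}\label{sec:approx}

\subsection{Thin cylinders}

The \emph{thin part} of $S$ consists of the points with injectivity radius less than $\eps/2$. We use two properties of the pseudo $\eps/2$-net $P$: it has $O(g/\eps^2)$ points, and every point outside the thin part is within $\eps/2$ of $P$. Each Delaunay triangle is given by a lift with a vertex in $D$. See~\cite{DDLPT} for these conventions.

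The collar theorem~\cite[Theorems 4.1.1 and 4.1.6]{Buser} describes the thin part when $\eps<2\arcsinh1$. It consists of at most $3g-3$ cylinders with disjoint closures, each of the form
\[
(-r,r)\times\mathbb{R}/\mathbb{Z},\qquad dh^2+\ell^2\cosh^2\!h\,d\theta^2,\qquad \sinh(\ell/2)\cosh r=\sinh(\eps/2).
\]
The \emph{core} $h=0$ is a closed geodesic of length $\ell<\eps$. The shortest noncontractible loop at a point of the cylinder is homotopic to the core, and distinct cores are more than $2\arcsinh1$ apart. We call the curves $h=\text{const}$ \emph{circles} and the curves $\theta=\text{const}$ \emph{meridians}. Every circle has length at most $2\sinh(\eps/2)<3\eps/2$.

If $r>2$, the \emph{tube} of the cylinder is the part $|h|\le r-2$. Its circles are shorter than $\eps/2$, because $\cosh r\ge\cosh(r-2)\cosh2$ and $\cosh2>3$. The part of a chosen meridian inside the tube is its \emph{spine}.

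\begin{lemma}[Leaving a tube]\label{lem:tube}
Consider a spine of length $L$ with ends $a$ and $b$, and let $x$ be its point at arc length $s$ from $a$. If $y$ is not interior to the tube, then
\[
d_S(x,y)\le\min\{s+d_S(a,y),\ L-s+d_S(b,y)\}\le d_S(x,y)+\eps/4 .
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. A shortest path from $x$ to $y$ meets the circle through $a$ after length at least $s$, or the circle through $b$ after length at least $L-s$. It is then within $\eps/4$ of $a$ or of $b$, respectively.
\end{proof}

The cylinders that matter can be read off from the input.

\begin{lemma}[Finding the cylinders]\label{lem:find}
In $O(g^3\log g/\eps^2)$ time one can compute a list of distinct cylinders that includes every cylinder having a point farther than $\eps$ from $P$. Each is given by a point $m\in D$ of its core and the translation of length $\ell$ along the lifted core through $m$.
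\end{lemma}

\begin{proof}
In such a cylinder, $d_S(\cdot,P)$ has a local maximum, since it is at most $\eps/2$ on the boundary. By Lemma~\ref{lem:three}, this maximum is the circumcenter of a Delaunay triangle.

So we examine each of the $O(g/\eps^2)$ circumcenters $o$. It lies in $D_p$, where $p\in D$ is a vertex of its triangle. Fold $o$ into $D$, compute $D_o$, and take a side pairing $\tau$ that moves $o$ least. Then $o$ is in the thin part exactly when $d(o,\tau o)<\eps$, and in that case the axis of $\tau$ lifts the core. The foot $m$ of the perpendicular from $o$ to the axis lies in $D_o$, because $|h|$ is the distance to the core on $S$. Fold $m$ into $D$ and conjugate $\tau$ accordingly. Keep $m$ unless it is within distance $1$ on $S$ of a point already kept, which happens exactly when the two lie on the same core. Each circumcenter costs $O(1)$ applications of Theorem~\ref{thm:query} and $O(g)$ queries.
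\end{proof}

\subsection{Algorithm Description}

In each listed cylinder we choose the meridian through $m$. Both of its halves are shortest paths from $m$, so it lifts to $D_m$ and its points can be folded into $D$.

\begin{algo}[Approximate diameter]\label{alg:approx}\leavevmode
\begin{enumerate}
\item On each chosen meridian, the part outside the spine has length at most $4$. Sample it at spacing at most $\eps/2$, including all endpoints. Let $Q$ consist of $P$ and these samples. Record $F(q)$ for every $q\in Q$.
\item For each pair of spines, let $\mu(s,t)$ be the length of the shortest route that starts at position $s$ on the first spine, follows it to an end, takes a shortest path to an end of the second spine, and follows that spine to position $t$. This is a minimum of four affine functions, so its maximum $M$ is the value of a linear program of constant size. Record $M-\eps/2$.
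\item Return the largest recorded value $\Lambda$.
\end{enumerate}
\end{algo}

\subsection{Correctness and Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We apply Theorem~\ref{thm:query} to the $O(g/\eps^2)$ points of $Q$, which include the ends of the spines, and Step~2 makes $O(g^2)$ queries. With Lemma~\ref{lem:find}, this gives the running time.

Two applications of Lemma~\ref{lem:tube} show that the points at positions $s$ and $t$ on two spines are at distance between $\mu(s,t)-\eps/2$ and $\mu(s,t)$. Hence $\Lambda\le\delta$. Now let $(x,y)$ be a diameter pair.

\textbf{Case 1: one of the points, say $x$, is in no listed tube.} Then $x$ is within $\eps$ of $Q$. Outside the listed cylinders this already holds for $P$. Inside one, we travel at most $3\eps/4$ along a circle and at most $\eps/4$ along the meridian. So some $q\in Q$ has $F(q)\ge\delta-\eps$.

In the other cases we move $x$ and $y$ along their circles to spine positions $s$ and $t$. This changes their distance by at most $\eps/2$.

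\textbf{Case 2: the points are in different tubes.} Then $\delta\le\mu(s,t)+\eps/2\le\Lambda+\eps$.

\textbf{Case 3: the points are in the same tube.} Say $s\le t$, and let $z$ be the point at position $t-s$. Apply Lemma~\ref{lem:tube} to $z$ and the end $a$. It gives
\[
\delta-\eps/2\le\min\{t-s,\ L-(t-s)+d_S(b,a)\}\le d_S(z,a)+\eps/4\le F(a)+\eps/4 ,
\]
and $F(a)\le\Lambda$.
\end{proof}

\section{The Exact Diameter}\label{sec:exact}

This section is independent of Sections~\ref{sec:distance} to~\ref{sec:approx}.

\subsection{Five Shortest Paths}

For $\gamma_0,\dots,\gamma_4\in\Gamma$, consider the following six quadratic equations over $\KK$ in the six coordinates of $x$ and $y$:
\begin{equation}\label{eq:system}
\ip xx=\ip yy=1,\qquad \ip{x}{\gamma_iy}=\ip{x}{\gamma_0y}\quad(i=1,\dots,4).
\end{equation}
A solution is \emph{nonsingular} if the Jacobian determinant does not vanish there.

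\begin{lemma}[Five paths]\label{lem:five}
Every diameter pair $(x,y)$ is a nonsingular solution of~\eqref{eq:system} for some $\gamma_0,\dots,\gamma_4$ with $d(x,\gamma_iy)=\delta$.
\end{lemma}

\begin{proof}
Let $B=\{\gamma:d(x,\gamma y)=\delta\}$, fix $\gamma_0\in B$, and consider the functions $f_\gamma(x,y)=\ip{x}{\gamma y}$ on $\HH\times\HH$. It suffices to show that the differentials of $f_\gamma-f_{\gamma_0}$, for $\gamma\in B$, span the four-dimensional cotangent space at $(x,y)$. We can then choose $\gamma_1,\dots,\gamma_4$ to give a basis.

If they do not span, then all $f_\gamma$ with $\gamma\in B$ have the same derivative along some tangent vector $(u,v)\ne0$. Reversing the vector if necessary, this derivative is nonnegative. Let $x(t)$ and $y(t)$ be the geodesics with initial velocities $u$ and $v$. For $\gamma\in B$, choose coordinates in which
\[
x=(1,0,0),\quad u=(0,u_1,u_2),\quad \gamma y=(\cosh\delta,\sinh\delta,0),\quad \gamma v=(v_1\sinh\delta,v_1\cosh\delta,v_2).
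\]
Since $x''=|u|^2x$ and $y''=|v|^2y$, the second derivative of $f_\gamma$ at $t=0$ is
\[
(|u|^2+|v|^2)\cosh\delta+2\ip{u}{\gamma v}
=(u_1-v_1)^2\cosh\delta+(u_2-v_2)^2+(u_2^2+v_2^2)(\cosh\delta-1).
\]
If this is positive, then $d(x(t),\gamma y(t))>\delta$ for small $t>0$. Otherwise $u_2=v_2=0$ and $u_1=v_1\ne0$, so $x(t)$ and $\gamma y(t)$ slide along one line and stay at distance $\delta$. This happens for at most two elements $\gamma$, because the line through $x$ tangent to $u$ has only two points at distance $\delta$ from $x$.

For small $t>0$, the elements outside $B$ still give distances greater than $\delta$, by discreteness. Thus $x(t)$ is at the largest possible distance $\delta$ from the orbit $\Gamma y(t)$, and it has at most two nearest points in that orbit. This contradicts Lemma~\ref{lem:three}.
\end{proof}

\subsection{Algorithm and Runtime}

Take $c=(1,0,0)$. We first find $D=D_c$ from the generators by exhaustive search. Poincar\'e's theorem~\cite[Section~9.8]{Beardon} says that a compact polygon with paired sides, and with angle sum $2\pi$ at each vertex cycle, is a fundamental domain for the group generated by the pairings. For $n=1,2,\dots$, intersect the half-planes $d(c,\cdot)\le d(\gamma c,\cdot)$ over all words $\gamma$ of length at most $n$. Stop when the result satisfies these hypotheses, with its sides paired by the words defining them, and every input generator is a product of at most $n$ pairings. The polygon is then a fundamental domain of $\Gamma$ containing $D$, so it equals $D$. Conversely, $D$ is obtained and passes the test once $n$ is large.

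The cost of this preliminary search depends on the generators. It is not part of our operation count, and the corresponding search for group elements is not part of the count in~\cite{DGP}. As there, solving a system of bounded size counts as one operation, and so does a sign test on its solutions.

Let $R\le\delta$ be the largest distance from $c$ to a vertex of $D$, and set
\[
G=\{\gamma\in\Gamma:d(c,\gamma c)\le4R\},\qquad N=|G| .
\]
We bound $N$ by the area argument of~\cite{DGP}. The tiles $\gamma D$ with $\gamma\in G$ have area $4\pi(g-1)$ each and lie in a disk of area $2\pi(\cosh5R-1)$, so $N\le\cosh(5\delta)/(2g-2)$. For $\gamma\ne1$ we have $c\notin\gamma D$, so the center of some tile adjacent to $\gamma D$ is closer to $c$ than $\gamma c$ is. Hence $G$ can be listed by a search from the identity through adjacent tiles that never leaves $G$. This takes $O(N^3)$ operations, since $G$ contains the $k$ side pairings.

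\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $x,y\in D$ and $d(x,\gamma y)=d_S(x,y)$, then $d(x,\gamma y)\le d(x,y)\le2R$, and so $\gamma\in G$. In particular,
\begin{equation}\label{eq:eval}
\cosh d_S(x,y)=\min_{\gamma\in G}\ip{x}{\gamma y}\qquad(x,y\in D).
\end{equation}
For each of the $N^5$ tuples in $G^5$, find the nonsingular solutions of~\eqref{eq:system} that lie in $D\times D$, and evaluate~\eqref{eq:eval} at each. Every value is at most $\cosh\delta$, and by Lemma~\ref{lem:five} one of them equals $\cosh\delta$. So we return the largest.

It remains to count the solutions. By the multihomogeneous B\'ezout theorem~\cite{MS}, four bilinear equations have at most $\binom42=6$ isolated solutions in $\mathbb{P}^2(\mathbb{C})\times\mathbb{P}^2(\mathbb{C})$. A nonsingular complex solution of~\eqref{eq:system} gives such an isolated solution, which determines it up to the signs of $x$ and $y$. Each system therefore contributes $O(1)$ candidates, each tested in $O(N)$ operations, for a total of $O(N^6)$.

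The same count shows that $\ip{x}{\gamma_0y}$ takes at most $12$ values on the nonsingular complex solutions of one system. Every automorphism of $\mathbb{C}$ fixing $\KK$ permutes these values, so they are the roots of a polynomial over $\KK$ of degree at most $12$. For the system given by Lemma~\ref{lem:five}, one of these roots is $\cosh\delta$.
\end{proof}

\end{document}
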